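# Geometric convergence and scalability of dissipative time domain decomposition for arbitrary semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas, Jacob, Schaller and Schmitz introduced a Peaceman–Rachford time domain decomposition for linear-quadratic optimal control and analysed it, without a rate, for $C_0$-groups. We prove that every under-relaxation of their iteration converges geometrically, uniformly in time, for every $C_0$-semigroup. Unbounded control and observation operators and convex control constraints are allowed. In the linear-quadratic case, the rate is independent of the horizon and of the number of subintervals if and only if the system is stabilizable and detectable. For the unrelaxed iteration we give a necessary and sufficient condition for convergence of the states, covering heat and wave equations. This also corrects one assertion of the original theorem.

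## 1. Introduction

Consider the linear-quadratic (LQ) problem

$$\min_u\ \frac12\int_0^T |Cx-y_{\rm ref}|^2+|u|^2\,dt,\qquad \dot x=Ax+Bu,\quad x(0)=x_0. \tag{1}$$

Farkas, Jacob, Schaller and Schmitz [1] cut $[0,T]$ into $K$ subintervals. They write the optimality system as the sum of a block-diagonal dissipative operator and a skew-adjoint coupling, and apply the Peaceman–Rachford iteration.

### Previous results

The main result of [1], Theorem 11, assumes that $A$ generates a **group** and that $B,C$ are bounded. It asserts $L^2$ convergence of controls and outputs and, in part (iii), uniform convergence of states and adjoints. It gives no rate. Parabolic equations and the Douglas–Rachford variant are left open [1, §6.2 and Remark 2].

For other time decompositions, the closest results I know are these.

- Lagnese and Leugering [2] and Krug et al. [3] prove convergence and a posteriori estimates for specific hyperbolic problems, including boundary control.
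- Gander and Kwok [4] and Kwok [5] obtain contraction factors for parabolic problems, chiefly with two subintervals.
- Lu and Vanzan [6] prove weak scalability, meaning a rate independent of the number of fixed-size subintervals. Their model is the space-discretized heat equation, controlled and observed on the whole domain.
- Zhao, Anitescu and Na [7] prove a horizon-independent rate for an overlapping method. They treat ODEs with uniform controllability and a coercive state cost.

### What is new

1. **Theorem 1** removes the group assumption. It gives an explicit global geometric rate for every relaxation parameter $\theta\in(0,1)$, including Douglas–Rachford. It needs no controllability, observability, stability or spectral assumption, and it covers well-posed boundary control systems and control constraints.
2. **Theorem 2** characterizes weak scalability: in the LQ case it holds exactly when the system is stabilizable and detectable.
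3. **Theorem 3** treats the original iteration, $\theta=1$. Its contraction factor is exactly $1$, so relaxation is needed for a geometric rate. For three classes of systems we determine exactly when the states converge. Part (iii) of [1, Theorem 11] is false without a further hypothesis.
4. **Corollary 4** gives, for fixed $T$, an $O(K\log(1/\varepsilon))$ iteration bound with optimal dependence on $K$.

The energy identity for the splitting goes back to Lions and Mercier [8]. It is known that an error bound makes averaged iterations converge linearly [9]. Our main task is to prove a global error bound for the decomposed optimality system. The stabilizing test trajectories in Section 5 follow an idea of Grüne, Schaller and Schiela [10].

## 2. Setting and results

### The control problem

Let $X\ne\{0\}$, $U$, $Y$ be real Hilbert spaces with norms $|\cdot|$. An unlabelled norm $\|\cdot\|$ of a function is its $L^2$ norm. Let $A$ generate a $C_0$-semigroup $e^{tA}$ on $X$. On an interval $I=[\ell,r]$ consider the forward and backward systems

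$$\dot x=Ax+Bu+f,\quad y=Cx;\qquad\qquad -\dot\lambda=A^*\lambda+C^*w+h,\quad p=B^*\lambda .$$

Write $x^\ell=x(\ell)$ and $x^r=x(r)$, and likewise for $\lambda$. Except in Theorem 3, we assume only the following.

**(W1)** The data $x^\ell,\lambda^r\in X$ and $u,f,w,h\in L^2$ determine continuous states $x,\lambda$ and $L^2$ outputs $y,p$, linearly and time-invariantly. Trajectories can be restricted and concatenated. For $u=0$, respectively $w=0$, the state is the usual mild solution.

**(W2)** For each $\tau$ there is $c_\tau\ge1$ such that, if $|I|\le\tau$,

$$\|x\|_\infty,\ \|y\|\le c_\tau(|x^\ell|+\|f\|_{L^1}+\|u\|),\qquad \|\lambda\|_\infty,\ \|p\|\le c_\tau(|\lambda^r|+\|h\|_{L^1}+\|w\|).$$

**(W3)** Green's identity holds:

$$\langle x^r,\lambda^r\rangle+\langle x,h\rangle+\langle y,w\rangle=\langle x^\ell,\lambda^\ell\rangle+\langle f,\lambda\rangle+\langle u,p\rangle .$$

For bounded $B,C$, these follow from variation of constants and Fubini's theorem. They also hold for any $L^2$-well-posed linear system and its dual [11, Chapters 2 and 6], with $f,h$ added by Duhamel's principle.

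Fix $0=t_0<\dots<t_K=T$ with $K\ge2$, and put $I_k=[t_{k-1},t_k]$. We minimize

$$\sum_{k=1}^K F_k(y|_{I_k})+G_k(u|_{I_k})\qquad\text{subject to } x(0)=x_0,\ f=0. \tag{2}$$

Here $F_k:L^2(I_k;Y)\to\mathbb R$ is convex with $1$-Lipschitz gradient, and $G_k-\frac12\|\cdot\|^2$ is proper, convex and lower semicontinuous on $L^2(I_k;U)$. Other constants reduce to these by rescaling $U$ and $Y$. Pointwise convex control constraints and $L^1$ control costs are included. The **LQ case** is (1).

By strong convexity, (2) has a unique minimizer $u^*$, with state $x^*$ and output $y^*$. Let $(\lambda^*,p^*)$ be the backward trajectory with $\lambda^*(T)=0$, $h=0$ and $w^*=-\nabla F_k(y^*)$ on $I_k$. By (W3), the optimality condition is $p^*\in\partial G_k(u^*)$ on each $I_k$.

### The splitting

Let $Z$ be the Hilbert sum of the spaces

$$Z_k=L^2(I_k;X)\times X\times L^2(I_k;X)\times X\times X\times X,$$

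with the fifth factor of $Z_1$ and the sixth factor of $Z_K$ deleted. Let $D(M)$ consist of the vectors with blocks

$$z_k=(x_k,\ x_k^r,\ \lambda_k,\ \lambda_k^\ell,\ a_k,\ b_k),$$

where $x_k,\lambda_k$ are forward and backward states on $I_k$, for some $f_k,h_k\in L^2$, whose inputs and outputs satisfy

$$w_k=-\nabla F_k(y_k),\qquad p_k\in\partial G_k(u_k).$$

With the conventions $a_1=x_0$ and $b_K=0$, and dropping entries in deleted positions, define

$$\begin{aligned}(Mz)_k&=(-h_k,\ \ b_k-\lambda_k^r,\ \ f_k,\ \ x_k^\ell-a_k,\ \ \lambda_k^\ell,\ \ -x_k^r),\\ (Nz)_k&=(0,\ 0,\ 0,\ 0,\ -b_{k-1},\ a_{k+1}).\end{aligned}$$

We omit the index $k$ for piecewise defined functions on $[0,T]$. The operator $N$ is skew-adjoint with $\|N\|=1$. The optimal solution, with $a_{k+1}=x^*(t_k)$ and $b_k=\lambda^*(t_k)$, gives a point $z^*$ satisfying $Mz^*+Nz^*=0$.

In the LQ case with bounded $B,C$, our $M$ is $z\mapsto\overline Mz-g$ in the notation of [1]. Indeed, mild solutions are precisely the limits of classical solutions under convergence of the data. The two deleted coordinates are inert in [1].

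Fix $\mu>0$. Lemma 5 shows that $M$ is single-valued and that $R=(\mu-M)^{-1}$ is defined on all of $Z$. The operator $Q=(\mu+N)(\mu-N)^{-1}$ is unitary. Put $S(s)=Q(2\mu R(s)-s)$ and iterate

$$s^{n+1}=(1-\theta)s^n+\theta S(s^n),\qquad z^n=R(s^n). \tag{3}$$

For $\theta=1$ this is the iteration of [1], and for $\theta=\frac12$ it is Douglas–Rachford. For every $\theta$, one step solves $K$ independent local problems.

Put $s^*=\mu z^*-Mz^*$ and $E_n=\|s^n-s^*\|$. For the trajectories belonging to $R(s)$, put

$$\operatorname{err}(s)=\max_k\big(\|x_k-x^*\|_{C(I_k;X)}+\|\lambda_k-\lambda^*\|_{C(I_k;X)}\big)+\|u-u^*\|+\|y-y^*\|.$$

### Results

**Theorem 1 (geometric convergence).** Let $\kappa=2(\mu+\mu^{-1})\,c_T^2\,(T+2K)$. Iteration (3) is well defined for every $s^0\in Z$, and the following hold.

(a) For all $s\in Z$,

$$\operatorname{err}(s)\le c_*\|s-s^*\|,\qquad \|s-s^*\|\le\kappa\,\|S(s)-s\|.$$

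The constant $c_*$ depends only on $\mu$, an upper bound $H$ for the lengths $|I_k|$, and $c_H$.

(b) If $0<\theta<1$, then

$$E_{n+1}\le qE_n,\qquad \operatorname{err}(s^n)\le c_*q^nE_0,\qquad q=\sqrt{1-\theta(1-\theta)\kappa^{-2}}<1 .$$

(c) If $\theta=1$, then

$$\sum_{n\ge0}\big(\|u^n-u^*\|^2+\|w^n-w^*\|^2\big)\le \frac{E_0^2}{4\mu}.$$

In the LQ case, $w^n-w^*=y^*-y^n$, and the means satisfy $\operatorname{err}\big(\frac1n\sum_{j<n}s^j\big)\le 2c_*\kappa E_0/n$.

The rate depends on the system only through $c_T$. It is therefore mesh independent for spatial semidiscretizations with a common bound $c_T$.

For long horizons we use two conditions.

- **(Stab)** There is $\gamma>0$ such that, for all $\xi\in X$ and $\tau>0$, some forward trajectory on $[0,\tau]$ with $x(0)=\xi$ and $f=0$ satisfies $\|x\|^2+\|u\|^2\le\gamma|\xi|^2$.
- **(Det)** The same holds for the backward system, with $\lambda(\tau)=\xi$, $h=0$ and $\|\lambda\|^2+\|w\|^2\le\gamma|\xi|^2$.

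These are the conditions known as optimizability and estimatability. For bounded $B,C$ they are equivalent to exponential stabilizability and detectability [12].

**Theorem 2 (weak scalability).** Fix $\mu>0$, $\theta\in(0,1)$ and $\Delta>0$. In the LQ case the following are equivalent.

(a) (Stab) and (Det) hold.

(b) There is $q<1$ such that $E_{n+1}\le qE_n$ for all horizons, all partitions with $\min_k|I_k|\ge\Delta$, all data and all $s^0$.

(c) There is $m$ such that $E_m\le E_0/2$ for $x_0=0$, $y_{\rm ref}=0$, all partitions $t_k=k\Delta$ with $K\ge2$, and all $s^0$.

If $e^{tA}$ is exponentially stable, then (b) holds for all costs of the form (2).

**Theorem 3 (the unrelaxed iteration).** Consider the LQ case with bounded $B,C$ and $\theta=1$.

(a) For every $n$, $\sup_{s^0\ne s^*}E_n/E_0=1$.

(b) Assume one of the following:

- (A1) $A$ is self-adjoint with compact resolvent;
- (A2) $A$ is skew-adjoint;
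- (A3) $A$ is any generator, and $C$ or $B^*$ is bounded below.

Then $\operatorname{err}(s^n)\to0$ for every $s^0$ if and only if

$$Ce^{tA}\xi=0\ \text{ and }\ B^*e^{tA}\xi=0\ \text{ for all }t\in[0,T]\quad\Longrightarrow\quad\xi=0. \tag{O}$$

If (O) fails, there is an initial guess with $x^0(0)=x_0$ and $\lambda^0(T)=0$ for which $x^n\not\to x^*$, even in $L^2$.

**Consequences for [1].** Both heat examples in [1, §6.2] satisfy (A1) and (O), since their control and observation regions together cover the domain. Wave Setting 1 in [1, §6.1] satisfies (A3) and (O). So the original iteration converges uniformly in all three.

Wave Setting 2 satisfies (A2) but violates (O). Take zero momentum and strain $\nabla^\perp\varphi$, with $0\ne\varphi\in C_c^\infty((0,\frac12)^2)$. This state lies in $\ker A\cap\ker C\cap\ker B^*$. Hence [1, Theorem 11(iii)] fails there for some initial guesses. Its proof treats $x^n$ as a solution of the state equation with control $u^n$, which omits the defect $f^n$ and the interface jumps.

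**Corollary 4 (fixed horizon).** Replace (3) by the Halpern iteration

$$s^{j+1}=\tfrac1{j+2}s^0+\tfrac{j+1}{j+2}S(s^j),$$

restarted every $\lceil4\kappa\rceil$ steps. Each cycle halves $\|s-s^*\|$. For a fixed system and fixed $T,\mu$, relative error $\varepsilon\le\frac12$ thus needs $O(K\log(1/\varepsilon))$ evaluations of $S$. The order $K$ is optimal among methods that form linear combinations of previous iterates and their images under $S$.

## 3. The resolvent exists for every semigroup

**Lemma 5.** The map $M$ is single-valued, and $\mu-M:D(M)\to Z$ is bijective. If $\delta$ denotes the difference between two elements of $D(M)$, then

$$\langle\delta(Mz),\delta z\rangle\le-\|\delta u\|^2-\|\delta w\|^2, \tag{4}$$

with equality in the LQ case.

*Proof.* The terms containing $a_k,b_k$ cancel, and (W3) gives

$$\begin{aligned}\langle\delta(Mz),\delta z\rangle&=\langle\delta f,\delta\lambda\rangle-\langle\delta h,\delta x\rangle+\sum_k\big(\langle\delta x_k^\ell,\delta\lambda_k^\ell\rangle-\langle\delta x_k^r,\delta\lambda_k^r\rangle\big)\\&=\langle\delta y,\delta w\rangle-\langle\delta u,\delta p\rangle .\end{aligned}$$

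Strong convexity gives $\langle\delta u,\delta p\rangle\ge\|\delta u\|^2$. The Baillon–Haddad theorem [13, Chapter 18] says that a $1$-Lipschitz gradient of a convex function is firmly nonexpansive, so $-\langle\delta y,\delta w\rangle\ge\|\delta w\|^2$. Both are equalities in the LQ case. This proves (4).

If $\delta z=0$, then (4) gives $\delta u=\delta w=0$. A vanishing mild solution has vanishing forcing, so $\delta f=\delta h=0$. Thus $M$ is single-valued. Inequality (4) also shows that $\mu-M$ is injective.

For surjectivity, fix a block, omit its index, and write $s_k=(\phi_1,\dots,\phi_6)$. Rows 5 and 6 of $\mu z-Mz=s$, when present, give

$$a=(\phi_5+\lambda^\ell)/\mu,\qquad b=(\phi_6-x^r)/\mu.$$

The other rows become

$$h=\phi_1-\mu x,\qquad \lambda^r=\eta'-\nu'x^r,\qquad \mu\lambda=f+\phi_3,\qquad \nu\lambda^\ell=x^\ell+\eta, \tag{5}$$

where $\nu,\nu'\in\{\mu,\mu+\mu^{-1}\}$ and $\eta,\eta'\in X$ are determined by the data.

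Minimize, over the free variables $(x^\ell,f,u)$, the functional

$$\Big[F_k(y)+\frac{\|\mu x-\phi_1\|^2}{2\mu}+\frac{|\nu'x^r-\eta'|^2}{2\nu'}\Big]+\frac{|x^\ell+\eta|^2}{2\nu}+\frac{\|f+\phi_3\|^2}{2\mu}+G_k(u).$$

It is proper, lower semicontinuous and strongly convex, so it has a minimizer. Define $(\lambda,p)$ by $w=-\nabla F_k(y)$ and the first two equations of (5). By (W3), the gradient of the bracket is $-(\lambda^\ell,\lambda,p)$. The optimality conditions are therefore the last two equations of (5), together with $p\in\partial G_k(u)$. ∎

## 4. The error bound

Let $s\in Z$ and put

$$z=R(s),\qquad e=z-z^*,\qquad \rho=Mz+Nz.$$

A tilde denotes the difference from the optimal solution. Put $d^2=\|\tilde u\|^2+\|\tilde w\|^2$.

Since $S(s)=Q(\mu z+Mz)$ and $Mz^*=-Nz^*$, we have

$$S(s)-s=2\mu(\mu-N)^{-1}\rho,\qquad s-s^*=(\mu+N)e-\rho. \tag{6}$$

In particular $S(s^*)=s^*$. Expanding $\|\mu e\pm(Mz-Mz^*)\|^2$ and using (4) gives

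$$\|S(s)-s^*\|^2\le\|s-s^*\|^2-4\mu d^2, \tag{7}$$

$$\|s-s^*\|^2\ge\mu^2\|e\|^2+\|Mz-Mz^*\|^2+2\mu d^2. \tag{8}$$

In the LQ case, (7) is an equality. Since $N$ is skew-adjoint, (4) also gives

$$d^2\le\|\rho\|\,\|e\|. \tag{9}$$

The residual $\rho$ contains $f$ and $-h$, and it controls all jumps. Write $\rho_{k,i}$ for entry $i$ of block $k$. For $1\le k<K$,

$$\begin{aligned} j_k&:=\tilde x_{k+1}^\ell-\tilde x_k^r=\rho_{k+1,4}+\rho_{k,6}, & j_0&:=\tilde x_1^\ell=\rho_{1,4},\\ j'_k&:=\tilde\lambda_k^r-\tilde\lambda_{k+1}^\ell=-\rho_{k,2}-\rho_{k+1,5},\qquad & j'_K&:=\tilde\lambda_K^r=-\rho_{K,2}.\end{aligned} \tag{10}$$

Moreover $\tilde a_{k+1}=\tilde x_k^r+\rho_{k,6}$ and $\tilde b_k=\tilde\lambda_{k+1}^\ell-\rho_{k+1,5}$. Hence

$$\|e\|\le[e]+\|\rho\|,\qquad [e]^2:=\|\tilde x\|^2+\|\tilde\lambda\|^2+2\sum_k\big(|\tilde x_k^r|^2+|\tilde\lambda_k^\ell|^2\big). \tag{11}$$

**Lemma 6.** Suppose $[e]\le\gamma_1d+\gamma_2\|\rho\|$ for all $z\in D(M)$. Put $\kappa_0=\frac12(\mu+\mu^{-1})(\gamma_1^2+2\gamma_2+3)$. Then

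$$\|s-s^*\|\le\kappa_0\|S(s)-s\|,\qquad E_{n+1}^2\le\big(1-\theta(1-\theta)\kappa_0^{-2}\big)E_n^2\quad(0\le\theta\le1).$$

*Proof.* By (9), $\gamma_1d\le\frac12\|e\|+\frac12\gamma_1^2\|\rho\|$. So (11) yields

$$\|e\|\le(\gamma_1^2+2\gamma_2+2)\|\rho\|.$$

Since $\|\mu\pm N\|\le\sqrt{1+\mu^2}$, (6) gives

$$\|s-s^*\|\le\sqrt{1+\mu^2}\,(\gamma_1^2+2\gamma_2+3)\|\rho\|,\qquad \|\rho\|\le\frac{\sqrt{1+\mu^2}}{2\mu}\|S(s)-s\|.$$

This proves the first claim. The second follows from the first, from (7), and from the identity

$$E_{n+1}^2=(1-\theta)E_n^2+\theta\|S(s^n)-s^*\|^2-\theta(1-\theta)\|S(s^n)-s^n\|^2 .\qquad∎$$

### Proof of Theorem 1

The right side of (8) controls $\tilde u,\tilde w,f,h$ in $L^2$. Through $\tilde a_k,\tilde b_k$ and rows 4 and 2 of $M$, it also controls $\sum_k(|\tilde x_k^\ell|^2+|\tilde\lambda_k^r|^2)$. The constants depend only on $\mu$. Applying (W2) on each $I_k$, squaring and summing gives the first inequality of (a).

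Put $L=T+2K$. By superposition, $\tilde x$ is the trajectory with inputs $(\tilde u,f)$ and zero initial state, plus the free trajectories starting from $j_k$ at time $t_k$. The same holds backwards for $\tilde\lambda$. Thus

$$\|\tilde x\|_\infty\le c_T\Big(\|\tilde u\|+\|f\|_{L^1}+\sum_k|j_k|\Big),\qquad \|\tilde\lambda\|_\infty\le c_T\Big(\|\tilde w\|+\|h\|_{L^1}+\sum_k|j'_k|\Big).$$

By (10), these two bounds involve disjoint entries of $\rho$, each at most once. Cauchy–Schwarz gives

$$[e]\le\sqrt L\,\big(\|\tilde x\|_\infty^2+\|\tilde\lambda\|_\infty^2\big)^{1/2}\le c_T\sqrt L\,d+c_TL\|\rho\|.$$

Lemma 6 applies. Since $c_T^2L+2c_TL+3\le4c_T^2L$, we have $\kappa_0\le\kappa$. This proves (a) and (b).

For $\theta=1$, summing (7) gives the first claim of (c). In the LQ case $S$ is affine, so $\bar s=\frac1n\sum_{j<n}s^j$ satisfies

$$\|S(\bar s)-\bar s\|=\|s^n-s^0\|/n\le2E_0/n.$$

Now apply (a). ∎

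### Proof of Corollary 4

By (4), $S$ is nonexpansive. Lieder's theorem [14] states that the Halpern iterates of a nonexpansive map on a Hilbert space, with fixed point $s^*$, satisfy

$$\|S(s^j)-s^j\|\le\frac{2\|s^0-s^*\|}{j+1}.$$

By Theorem 1(a), $\lceil4\kappa\rceil$ steps therefore halve the error. Restarting in this way is a known device [15].

For the lower bound take $X=\mathbb R$, $A=B=C=0$, $x_0=1$, $y_{\rm ref}=0$ and $s^0=0$. The data enter only in block 1, $R$ acts blockwise, and $Q$ couples only adjacent blocks. So after $n$ evaluations of $S$, every available vector vanishes on the blocks $k>n+1$.

On the other hand, $s_k^*=(\mu,\mu,0,0,\mu,1)$, apart from deleted entries. Its squared norm lies between $\mu^2$ and $\mu^2(T+2)+1$. For $n\le K/2-1$, the relative error is thus bounded below by a positive constant independent of $K$. ∎

## 5. Proof of Theorem 2

**Lemma 7.** Let $\min_k|I_k|\ge\Delta$. Under (Stab),

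$$\|\tilde\lambda\|^2+\sum_k|\tilde\lambda_k^\ell|^2\le c\Big(\|\tilde p\|^2+\|\tilde w\|^2+\|h\|^2+\sum_k|j'_k|^2\Big).$$

Under (Det),

$$\|\tilde x\|^2+\sum_k|\tilde x_k^r|^2\le c\Big(\|\tilde y\|^2+\|\tilde u\|^2+\|f\|^2+\sum_k|j_k|^2\Big).$$

The constant $c$ depends only on the system and $\Delta$. If $e^{tA}$ is exponentially stable, both estimates hold without the terms $\tilde p$ and $\tilde y$.

*Proof.* We prove the first estimate. The second is its time reversal.

Take $\tilde\lambda$ right-continuous, and extend $\tilde\lambda,\tilde p,\tilde w,h$ by zero to $[T,\infty)$. Then $j'_k=\tilde\lambda(t_k-)-\tilde\lambda(t_k)$. Define the measure

$$\mathfrak m=(|\tilde p|^2+|\tilde w|^2+|h|^2)\,dt+\sum_{k=1}^K|j'_k|^2\delta_{t_k},$$

and put $\tau=1+4\gamma$.

Fix $t\in[0,T)$ and put $\xi=\tilde\lambda(t)$. By (Stab) there is a forward trajectory $(\hat x,\hat u,\hat y)$ on $[t,t+\tau]$ with $\hat x(t)=\xi$ and $\|\hat x\|^2+\|\hat u\|^2\le\gamma|\xi|^2$. Hence $|\hat x(t')|\le|\xi|/2$ for some $t'\in[t+1,t+\tau]$. Summing (W3) over the pieces of $[t,t']$ gives

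$$|\xi|^2=\langle\hat x(t'),\tilde\lambda(t')\rangle+\sum_{t<t_k\le t'}\langle\hat x(t_k),j'_k\rangle+\int_t^{t'}\big(\langle\hat x,h\rangle+\langle\hat y,\tilde w\rangle-\langle\hat u,\tilde p\rangle\big).$$

The sum has at most $1+\tau/\Delta$ terms. By (W2), $\|\hat x\|_\infty$ and $\|\hat y\|$ are at most $c_\tau(1+\sqrt\gamma)|\xi|$. Therefore

$$|\tilde\lambda(t)|\le\tfrac12|\tilde\lambda(t')|+c'\,\mathfrak m((t,t'])^{1/2},$$

where $c'$ depends only on $\gamma,c_\tau,\Delta$.

Repeat this step, obtaining times $t=t^{(0)}<t^{(1)}<\cdots$ with increments in $[1,\tau]$, until they reach $[T,\infty)$. Cauchy–Schwarz gives

$$|\tilde\lambda(t)|^2\le2c'^2\sum_{i}2^{-i}\,\mathfrak m\big((t^{(i)},t^{(i+1)}]\big)\le4c'^2\int_{(t,\infty)}2^{-(\vartheta-t)/\tau}\,d\mathfrak m(\vartheta).$$

Integrate in $t$ against $dt+\sum_{k=0}^{K-1}\delta_{t_k}$. By Fubini's theorem, the estimate follows with

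$$c=4c'^2\Big(\frac{\tau}{\log2}+\frac1{1-2^{-\Delta/\tau}}\Big).$$

If $e^{tA}$ is exponentially stable, we may take $\hat u=0$, and $\tilde p$ drops out. ∎

**(a) ⇒ (b).** In the LQ case, $\tilde p=\tilde u$ and $\tilde y=-\tilde w$. Lemma 7 and (10) give $[e]\le c''(d+\|\rho\|)$, with $c''$ independent of the horizon and the partition. Lemma 6 gives (b). For an exponentially stable semigroup the terms $\tilde p,\tilde y$ are absent, so the argument works for every cost (2).

**(b) ⇒ (c).** Choose $m$ with $q^m\le\frac12$.

**(c) ⇒ (a).** For zero data, $S$ is a linear contraction and $s^*=z^*=0$. Put $S_\theta=(1-\theta)I+\theta S$. By (8), (c) and (6), every $z\in D(M)$ and $s=\mu z-Mz$ satisfy

$$\mu\|z\|\le\|s\|\le2\|s-S_\theta^ms\|\le2m\|s-Ss\|\le4m\|\rho\|.$$

Thus $\|z\|\le\Gamma\|\rho\|$ with $\Gamma=4m/\mu$, for every $K$.

Given $\xi,\eta\in X$, minimize

$$\tfrac12\|y\|^2+\tfrac12\|u\|^2-\langle\eta,x(T)\rangle$$

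on $[0,T]=[0,K\Delta]$, with $x(0)=\xi$ and $f=0$. By (W3), the backward trajectory with $w=-y$, $h=0$ and $\lambda(T)=\eta$ satisfies $p=u$.

Set $a_{k+1}=x(t_k)$ and $b_k=\lambda(t_k)$ for $1\le k<K$. This defines $z\in D(M)$. Its residual for the zero-data problem has only the entries $\rho_{1,4}=\xi$ and $\rho_{K,2}=-\eta$. Using (9), we obtain

$$\|x\|^2+\|\lambda\|^2+\|u\|^2+\|w\|^2\le(\Gamma^2+\Gamma)(|\xi|^2+|\eta|^2).$$

Since $K$ is arbitrary, $\eta=0$ gives (Stab) and $\xi=0$ gives (Det). ∎

## 6. Proof of Theorem 3

Subtracting the optimal solution, we may assume zero data. Then $M,R,S$ are linear, and we complexify all spaces. For $z=Rs$, (7) becomes

$$\|Ss\|^2=\|s\|^2-4\mu\big(\|Cx\|^2+\|B^*\lambda\|^2\big). \tag{12}$$

For $\zeta\in\mathbb C$, direct expansion gives

$$(\mu-N)(S-\zeta)s=(1+\zeta)\mu(M+N)z+(1-\zeta)(\mu^2z+NMz). \tag{13}$$

The only nonzero entries of $NMz$ are $(NMz)_{k+1,5}=x_k^r$ and $(NMz)_{k,6}=\lambda_{k+1}^\ell$.

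### Part (a)

Take $0\ne\chi\in C_c^\infty(0,t_1)$ and $0\ne\xi\in D(A)$. Let $z_j\in D(M)$ have $x_1=\chi(t)\sin(jt)\xi$ and all other entries zero. Put $s_j=(\mu-M)z_j$. Then $\|s_j\|\to\infty$, while (13) shows that $(S+I)s_j$ is bounded. Hence $-1\in\sigma(S)$. Since $S$ is a contraction, $\|S^n\|=1$ for all $n$.

### Part (b)

Let $\mathbb T$ be the unit circle. We use the Arendt–Batty theorem [16, Theorem 5.1] in the following form. *If $S$ is a contraction on a Hilbert space, $\sigma(S)\cap\mathbb T$ is countable, and $S$ has no eigenvalue on $\mathbb T$, then $S^n\to0$ strongly.* The usual hypothesis on eigenvalues of the adjoint is equivalent for Hilbert space contractions.

**Step 1: spectral equations.** Let $\zeta\in\sigma(S)\cap\mathbb T$. It is a boundary point of the spectrum, so there are unit vectors $s_n$ with $(S-\zeta)s_n\to0$. Put $z_n=Rs_n$, with state $x_n$ and adjoint $\lambda_n$. By (12), $Cx_n\to0$ and $B^*\lambda_n\to0$ in $L^2$. By Theorem 1(a), $\zeta\ne1$, and $x_n,\lambda_n$ are uniformly bounded.

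If $\zeta\ne-1$, write $\mu\frac{\zeta-1}{\zeta+1}=i\omega$, with $\omega\in\mathbb R\setminus\{0\}$. Then (13) gives

$$(M+N)z_n-i\omega(z_n+\mu^{-2}NMz_n)\to0. \tag{14}$$

Thus the following equations hold up to errors tending to zero in $L^2$ or $X$. For an eigenvector they hold exactly.

$$\dot x=Ax+i\omega\lambda,\qquad\dot\lambda=-A^*\lambda+i\omega x\qquad\text{on each }I_k, \tag{15}$$

$$b_k=\lambda_k^r+i\omega x_k^r,\qquad a_k=x_k^\ell-i\omega\lambda_k^\ell, \tag{16}$$

$$\begin{pmatrix}1&-i\omega\\-i\omega\mu^{-2}&1\end{pmatrix}\begin{pmatrix}\lambda_{k+1}^\ell\\a_{k+1}\end{pmatrix}=\begin{pmatrix}1&i\omega\mu^{-2}\\i\omega&1\end{pmatrix}\begin{pmatrix}b_k\\x_k^r\end{pmatrix}. \tag{17}$$

**Step 2: $\sigma(S)\cap\mathbb T$ is countable.**

*Case (A1).* Consider the solution map $(x^\ell,g)\mapsto(x,x^r)$ of $\dot x=Ax+g$, from $X\times L^2$ to $L^2\times X$. It is diagonal with respect to the finite-dimensional eigenspaces of $A$, and compact on each by Rellich's theorem. On the eigenspace of $\alpha$ its norm is $O(|\alpha|^{-1/2})$ as $\alpha\to-\infty$. So it is compact. The same holds backwards.

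Hence the first four entries of each block of $Rs$ depend compactly on $s$. Let $\Pi$ be the projection onto the fifth and sixth entries. Rows 5 and 6 of the resolvent equation show that $\mu R-\Pi$ is compact. Therefore

$$S-Q(2\Pi-I)\ \text{ is compact}. \tag{18}$$

Since $N^2=-\Pi$, the operator $Q(2\Pi-I)$ is unitary with spectrum in $\{-1,\frac{\mu+i}{\mu-i},\frac{\mu-i}{\mu+i}\}$. So a cubic polynomial in $S$ is compact, and $\sigma(S)$ is countable.

Let $S^{[\alpha]}$ denote $S$ for the scalar system $X=\mathbb C$, $A=\alpha\in\mathbb R$, $B=C=0$. It is an isometry by (12). In this case $\Pi$ and $Q-I$ have finite rank, so $S^{[\alpha]}+I$ is compact by (18). By the Fredholm alternative and the spectral theorem, $S^{[\alpha]}$ is unitary and has an orthonormal eigenbasis.

*Case (A2).* Let $M^\circ,S^\circ$ be the operators for the same $A$ with $B=C=0$. Then $M=M^\circ-P$, where

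$$(Pz)_k=(C^*Cx_k,\,0,\,BB^*\lambda_k,\,0,\,0,\,0).$$

In Step 1 we have $Pz_n\to0$, and

$$S^\circ(s_n-Pz_n)=Ss_n+QPz_n.$$

Hence $\sigma(S)\cap\mathbb T\subset\sigma(S^\circ)$.

Attach entries 2 and 6 of block $k$ to time $t_k$, and entries 4 and 5 to time $t_{k-1}$. Multiplying each entry by $e^{-tA}$ at its own time is a unitary map of $Z$. It commutes with $N$ and transforms $M^\circ$ into the operator for $A=0$. So $S^\circ$ is unitarily equivalent to $S^{[0]}\otimes I_X$, whose spectrum is countable.

*Case (A3).* Suppose in Step 1 that $\zeta\ne-1$ and $\omega\ne\pm1$. One of $x_n,\lambda_n$ tends to zero in $L^2$, so $\langle x_n,\lambda_n\rangle_X\to0$ in $L^1$. By (15) and Green's identity, on each $I_k$,

$$\frac d{dt}\langle x_n,\lambda_n\rangle_X=i\omega(|\lambda_n|^2-|x_n|^2)+o(1)\quad\text{in }L^1 .$$

Testing with cutoff functions shows that both sequences tend to zero locally in $L^2$ in the interior of $I_k$. By uniform boundedness they do so in $L^2(I_k)$.

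It follows that $\dot x_n-Ax_n\to0$ in $L^2$. Integrating the bound

$$|x_n^r|\le c_T\big(|x_n(t)|+\|\dot x_n-Ax_n\|_{L^1}\big)$$

over $t\in I_k$ gives $x_n^r\to0$ on each block. Likewise $\lambda_n^\ell\to0$.

Now (17) gives $b_k+i\omega a_{k+1}\to0$ and $a_{k+1}-i\omega b_k\to0$. Since $\omega^2\ne1$, both interface variables tend to zero. So $z_n\to0$ and $NMz_n\to0$, and (14) gives $Mz_n\to0$. This contradicts $\|s_n\|=1$. Hence $\sigma(S)\cap\mathbb T$ has at most three points.

**Step 3: (O) excludes eigenvalues on $\mathbb T$.** Let $Ss=\zeta s$ with $|\zeta|=1$. By (12), $Cx=0$ and $B^*\lambda=0$. The case $\zeta=1$ was excluded in Step 1.

If $\zeta=-1$, then (13) gives $\mu^2z+NMz=0$. The first four entries of every block vanish. Then $NMz=0$, and so $z=0$.

Otherwise (15)–(17) hold with $\omega\ne0$. By (16), it suffices to prove $x=\lambda=0$. Put $\xi=\lambda(0)$. Since $a_1=0$, we have $x(0)=i\omega\xi$. Both matrices in (17) have determinant $1+\omega^2/\mu^2$. Together with (16), this gives an invertible *scalar* $2\times2$ matrix $W$ such that

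$$(x_{k+1}^\ell,\lambda_{k+1}^\ell)^\top=W\,(x_k^r,\lambda_k^r)^\top. \tag{19}$$

*Case (A3).* One of $x,\lambda$ vanishes, and by (15) so does the other.

*Case (A2).* By (15) and (19),

$$x(t)=\phi(t)e^{tA}\xi,\qquad \lambda(t)=\psi(t)e^{tA}\xi.$$

Here $\dot\phi=i\omega\psi$ and $\dot\psi=i\omega\phi$, with initial value $(i\omega,1)$ and transfer matrix $W$ at the interfaces. The pair $(\phi,\psi)$ never vanishes. Since $\omega\ne0$, each of $\phi,\psi$ has finitely many zeros. Hence $Ce^{tA}\xi=0$ and $B^*e^{tA}\xi=0$ on $[0,T]$. By (O), $\xi=0$, so $x=\lambda=0$.

*Case (A1).* Let $P_\alpha$ be the orthogonal projection onto $\ker(A-\alpha)$. On $I_1$,

$$P_\alpha x=\phi_\alpha P_\alpha\xi,\qquad P_\alpha\lambda=\psi_\alpha P_\alpha\xi.$$

The functions $\phi_\alpha,\psi_\alpha$ solve $\ddot v=(\alpha^2-\omega^2)v$ with

$$(\phi_\alpha,\dot\phi_\alpha)(0)=i\omega\,(1,\ \alpha+1),\qquad(\psi_\alpha,\dot\psi_\alpha)(0)=(1,\ -\alpha-\omega^2). \tag{20}$$

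Group the modes by $\beta=\alpha^2-\omega^2$, and write $x=\sum_\beta v_\beta$ on $I_1$. Only finitely many $\beta$ lie below any given bound. We claim that $Cv_\beta=0$ for each $\beta$.

For $\beta>0$,

$$v_\beta(t)=\frac{\sinh(\sqrt\beta(t_1-t))\,v_\beta(0)+\sinh(\sqrt\beta\,t)\,v_\beta(t_1)}{\sinh(\sqrt\beta\,t_1)} .$$

On a strip $\epsilon\le\operatorname{Re}t\le t_1-\epsilon$, the scalar coefficients are $O(e^{-\epsilon\sqrt\beta})$. So the orthogonal series $\sum_{\beta>0}v_\beta$ and all its derivatives converge uniformly there.

Let $\pi$ be the monic polynomial whose zeros are the finitely many $\beta\le0$. Applying $\pi(d^2/dt^2)$ to $Cx=0$ gives

$$\sum_{\beta>0}\pi(\beta)\,Cv_\beta=0$$

on $(0,t_1)$. By analytic continuation this also holds on the line $t=t_1/2+i\tau$, $\tau\in\mathbb R$. There it is a uniformly convergent series in the distinct characters $e^{\pm i\sqrt\beta\tau}$. Taking mean values against these characters shows that $Cv_\beta=0$ for every $\beta>0$.

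The finitely many remaining functions $Cv_\beta$ sum to zero and belong to distinct eigenspaces of $d^2/dt^2$. So they vanish too, which proves the claim.

Each group contains at most the two modes $\pm\alpha$. For $\alpha\ne0$, (20) shows that $\phi_\alpha$ and $\phi_{-\alpha}$ are linearly independent. Hence $CP_\alpha\xi=0$ for all $\alpha$. The same argument, applied to $\lambda$ and $\psi_\alpha$, gives $B^*P_\alpha\xi=0$. So (O) gives $\xi=0$. Uniqueness for the ODE in each mode, together with (19), yields $x=\lambda=0$ on all subintervals.

By Steps 2 and 3, (O) implies $S^n\to0$ strongly. Theorem 1(a) then gives $\operatorname{err}(s^n)\to0$.

**Step 4: (O) is necessary.** Under (A3), condition (O) is automatic. Otherwise, let a real unit vector $\xi$ violate (O).

In case (A2), put $v(t)=e^{tA}\xi$ and $\alpha=0$.

In case (A1), analyticity gives $Ce^{tA}\xi=0$ and $B^*e^{tA}\xi=0$ for all $t>0$. Let $\alpha$ be the largest eigenvalue with $P_\alpha\xi\ne0$. Since $e^{-\alpha t}e^{tA}\xi\to P_\alpha\xi$ as $t\to\infty$, this vector lies in $\ker C\cap\ker B^*$. Put $v(t)\equiv P_\alpha\xi/|P_\alpha\xi|$.

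In both cases $|v|=1$, $Cv=0$ and $B^*v=0$ on $[0,T]$. Multiplying each scalar entry by $v$ at its own time defines an isometry $V$ from the scalar version of $Z$ into $Z$. It intertwines $M$ and $N$ with their scalar versions for $A=\alpha$, $B=C=0$. Hence $SV=VS^{[\alpha]}$.

The operator $S^{[\alpha]}$ is unitary with an orthonormal eigenbasis. Its orbits are therefore precompact, and each returns arbitrarily close to its starting point infinitely often.

Start with $x_1^0=\chi v$, where $0\ne\chi\in C_c^\infty(0,t_1)$ is real, and with all other entries of $z^0$ zero. This guess satisfies the initial and terminal conditions. Along a subsequence, $x^n\to x^0\ne0$ in $L^2$. So $x^n$ does not converge to $x^*=0$. ∎

If $v(0)\in D(A)$, all iterates in Step 4 lie in the smooth domain used in [1]. The counterexample in Section 2, with zero data, therefore meets the hypotheses of [1, Theorem 11] as stated there.
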